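\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{remarka}{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\end{remarka}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\def\Prob{{\rm\bf Pr}}
\def\avd{{\em avd}}

\title{\bf $\max\{\chi',\Delta+300\}$ is a Bound on the Adjacent Vertex
Distinguishing Edge Chromatic Number of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is an \avd-coloring if adjacent vertices always
meet different sets of colors. We show that every multigraph without a
two-vertex component has an \avd-coloring with $\max\{\chi',\Delta+300\}$
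colors, where $\chi'$ is its chromatic index and $\Delta$ is its maximum
degree. So if $\chi'\ge\Delta+300$, the \avd-chromatic number is exactly
$\chi'$, and it is given by the Goldberg--Seymour formula. More generally,
for every $k\ge\max\{\chi',\Delta+1\}$, some proper coloring with $k$ colors
distinguishes all adjacent vertices of degree at most $k-300$. Nothing is
assumed about the size of $\Delta$ or of the multiplicities.
\end{abstract}

\noindent{\sc AMS Subject Classification:} 05C15
\newline
{\sc Keywords:} adjacent vertex distinguishing edge coloring, multigraph,
chromatic index, Goldberg--Seymour theorem, Local Lemma.

\section{Introduction}
Multigraphs are finite and loopless. We write $\Delta$, $\mu$ and $\chi'$
for the maximum degree, the maximum multiplicity and the chromatic index. A
{\sf $k$-coloring} is a proper edge coloring with colors from
$\{1,\ldots,k\}$. Given such a coloring $c$, we write $S_c(v)$ for the set of
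colors on the edges at $v$. The other colors are {\sf missing} at $v$.

Two vertices $u,v$ are {\sf distinguished} by $c$ if $S_c(u)\neq S_c(v)$, and
$c$ is an {\sf \avd-coloring} if it distinguishes all adjacent vertices. The
least number of colors in an \avd-coloring is the {\sf \avd-chromatic number}
$\chi'_a$. A component with exactly two vertices has no \avd-coloring, and we
call a multigraph {\sf nice} if it has no such component. The central problem
of the subject is due to Zhang, Liu and Wang.

\begin{conj}{\bf\cite{Zhang}}\label{zlw}
If $G$ is a connected simple graph other than $K_2$ and $C_5$, then
$\chi'_a(G)\le\Delta+2$.
\end{conj}

Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BGLS} settled the bipartite case
and the case $\Delta=3$. Hatami was the first to come within an additive
constant of the conjecture, and Joret and Lochet lowered the constant.

\begin{known}{\bf\cite{Hatami}}\label{hatami}
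Nice simple graphs with $\Delta>10^{20}$ satisfy $\chi'_a\le\Delta+300$.
\end{known}

\begin{known}{\bf\cite{JL}}\label{jl}
Nice simple graphs with $\Delta$ sufficiently large satisfy
$\chi'_a\le\Delta+19$.
\end{known}

Both proofs start from a proper coloring and recolor a subgraph of bounded
degree with new colors. An argument of this kind cannot reach the lower bound
$\chi'_a\ge\chi'$. It is natural to ask whether new colors are needed at all,
or whether it is enough that each vertex misses a few of the old ones. For
multigraphs, where $\chi'$ may be much larger than $\Delta$, this is the
question of the exact value of $\chi'_a$. The value of $\chi'$ itself is given
by the Goldberg--Seymour theorem, proved by Chen, Jing and Zang. Let $\Gamma$
be the maximum of $2|E(G[X])|/(|X|-1)$ over all sets $X$ of an odd number, at
least three, of vertices.

\begin{known}{\bf\cite{CJZ}}\label{gs}
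Every multigraph with $\chi'\ge\Delta+2$ satisfies $\chi'=\lceil\Gamma\rceil$.
\end{known}

The same question has been asked for total colorings.
Goldberg~\cite{Goldberg} conjectured that the total chromatic number equals
$\chi'$ whenever $\chi'\ge\Delta+3$. Chen and Hao proved this for large
$\Delta$ when $\chi'\ge\Delta+10\Delta^{35/36}$ (see~\cite{CFS}), and Chen,
Folz and Shan~\cite{CFS} showed that $\chi'+3$ colors always suffice. We prove
that for \avd-colorings a constant number of missing colors is enough, and
that this holds vertex by vertex.

\begin{theorem}\label{main}
Let $G$ be a nice multigraph and let $k\ge\max\{\chi',\Delta+1\}$. Then $G$
has a $k$-coloring which distinguishes every two adjacent vertices of degree
at most $k-300$.
\end{theorem}

Vertices of different degrees are always distinguished. So Theorem~\ref{main},
Theorem~\ref{gs} and Vizing's bound $\chi'\le\Delta+\mu$ from~\cite{Vizing}
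give the following.

\begin{corollary}\label{cor}
Let $G$ be a nice multigraph.
\begin{enumerate}
\item[$(a)$:] $\chi'_a\le\max\{\chi',\Delta+300\}$.
\item[$(b)$:] If $\chi'\ge\Delta+300$, then
$\chi'_a=\chi'=\lceil\Gamma\rceil$.
\item[$(c)$:] $\chi'_a\le\Delta+\max\{\mu,300\}$.
\item[$(d)$:] If $G$ is simple and no edge joins two vertices of the same
degree $d>\Delta-299$, then $\chi'_a\le\Delta+1$.
\end{enumerate}
\end{corollary}

Part~(a) contains Theorem~\ref{hatami}. Part~(c) is sharp for every
$\mu\ge300$, as the triangle with all multiplicities $\mu$ shows. We do not
prove Conjecture~\ref{zlw}, and for arbitrary simple graphs of large maximum
degree Theorem~\ref{jl} gives a better bound than~(a). What is new is that no
color is added to an optimal palette, which is what yields the exact value
in~(b).

The hypothesis $k\ge\Delta+1$ in Theorem~\ref{main} cannot be dropped. Replace
one edge of $K_{k,k}$, where $k\ge302$, by a path $xuvy$. The new graph has a
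$k$-coloring. In any such coloring each color meets all $2k$ original
vertices, so by parity $xu$ and $vy$ have the same color. Thus $u$ and $v$,
which have degree $2$, are not distinguished.

The proof is probabilistic, and the only outside tool that it uses is the
following (see~\cite{molloy}).

\begin{known}{\rm[}The Lov\'asz Local Lemma{\rm]}\label{lll}
Suppose that each event $A$ of a finite family is mutually independent of all
other events outside a set $N(A)$. If there are numbers $0\le x_A<1$ such that
$\Prob[A]\le x_A\prod_{B\in N(A)}(1-x_B)$ for every $A$, then with positive
probability no event of the family occurs.
\end{known}

\begin{remark}\label{weights}
Suppose that each event $A$ is determined by a nonempty set of $|A|$ trials
from a family of independent trials. Call $x_A=2^{|A|}\Prob[A]$ the {\sf
weight} of $A$. If the events involving any one trial have total weight at
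most $\frac12$, then with positive probability no event occurs. Indeed, let
$N(A)$ consist of the other events that share a trial with $A$. Then
$\prod_{B\in N(A)}(1-x_B)\ge(1-\frac12)^{|A|}$, and Theorem~\ref{lll} applies.
\end{remark}

Section~2 contains the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}
Call a vertex {\sf light} if its degree in $G$ is at most $k-300$. Fix a simple
spanning subgraph $U$ of $G$ with one edge between every two adjacent vertices.
From now on, $uv$ means the edge of $U$ between $u$ and $v$. A color is {\sf
free} for $uv$ if it is missing at both $u$ and $v$.

Free colors take the place of new colors. If two adjacent light vertices have
nearly the same set of colors, then the edge between them has many free
colors. So a vertex which is hard to distinguish from many of its neighbors
also has many edges that can be recolored. The proof has four steps.
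\begin{itemize}
\item In the first step we reserve free colors along a maximal matching $D$,
by adding parallel edges to $G$.
\item In the second step we use Kempe changes to obtain a $k$-coloring
$\sigma$ which distinguishes the ends of every edge of $D$.
\item In the third step we choose a subgraph $F$ of maximum degree at most
$40$ to be recolored. The loss of its old colors distinguishes all pairs that
are at risk, except for those in a graph of bounded degree.
\item In the fourth step we recolor $F$ with free colors so that the remaining
pairs are distinguished too.
\end{itemize}

The auxiliary graph in the second step is due to Balister, Kostochka, Li and
Schelp~\cite{BKLS}, and is also used in~\cite{GHS}. Distinguishing vertices by
uncoloring a random subgraph of bounded degree is the idea of~\cite{Hatami},
and letting each vertex select a few of its edges comes from~\cite{JL}.

\subsection{First Step}
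Let $D$ be a matching in $U$ which covers only light vertices. Form $G_D$ from
$G$ by adding $220$ edges parallel to each edge of $D$. Choose $D$ maximal
under inclusion such that $G_D$ has a $k$-coloring. This is possible because
$G_\emptyset=G$ has one.

The multigraph $G_D$ is nice and has maximum degree at most $k-1$. The
vertices covered by $D$ have degree at most $k-80$ in $G_D$.

\subsection{Second Step}
\begin{lemma}\label{kempe}
Some $k$-coloring of $G_D$ distinguishes the ends of every edge of~$D$.
\end{lemma}
\begin{proof}
Let $c$ be a $k$-coloring of $G_D$, let $a\neq b$ be colors, and let $\tau$ be
the transposition of $a$ and $b$. A vertex is {\sf active} for $\{a,b\}$ if it
meets exactly one of these colors. The active vertices are the ends of the
{\sf $(a,b)$-paths}, that is, of the components formed by the edges colored
$a$ or $b$ which are paths. Call $y$ and $z$ {\sf linked} for $\{a,b\}$ if
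$yz\in D$ and $S_c(z)=\tau S_c(y)\neq S_c(y)$. Linked vertices are active.
Since $\{a,b\}$ must be the symmetric difference of $S_c(y)$ and $S_c(z)$, a
vertex is linked for at most one pair of colors.

Define a multigraph $X$ on the active vertices by joining the two ends of each
$(a,b)$-path, and joining each two linked vertices. The components of $X$ are
paths and cycles. The ends of the paths are exactly the active vertices which
are not linked. To {\sf switch} a component of $X$ is to interchange $a$ and
$b$ on all the $(a,b)$-paths whose ends lie in it. This gives a $k$-coloring.
It replaces $S_c(y)$ by $\tau S_c(y)$ for the vertices $y$ of the component,
and it changes no other set.

If the ends of $yz\in D$ are distinguished, then they remain so after a
switch. This is clear if the component contains both of them or neither. If it
contains only $y$, then $y$ and $z$ are not linked, and so
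$\tau S_c(y)\neq S_c(z)$.

Call $c$ {\sf optimal} if it distinguishes the ends of as many edges of $D$ as
possible. Switching preserves optimality. Suppose that $S_c(u)=S_c(v)$ for
some optimal $c$ and some $uv\in D$. As $G_D$ is nice, we may assume that $u$
has a neighbor $x\notin\{u,v\}$. Among the optimal colorings with
$S_c(u)=S_c(v)$, choose $c$ so that $ux$ has as many free colors as possible.
We claim that
\begin{equation}\label{ends}
\mbox{if $u$ is active for $\{a,b\}$, then a component of $X$ is a path with
ends $u,v$.}
\end{equation}
Indeed, both $u$ and $v$ are then active and not linked. If they were in
different components, switching the component of $u$ would distinguish them,
contrary to optimality.

Put $q=2$ if $D$ covers $x$, and $q=1$ otherwise. Then $x$ misses at least $q$
colors. Suppose that $ux$ has fewer than $q$ free colors. Then some color $b$
is missing at $x$ and present at $u$. Since $u$ misses at least $80$ colors,
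at least two colors are missing at $u$ and present at $x$. We can therefore
choose such a color $a$ so that $x$ is not linked for $\{a,b\}$. Now $u$ and
$x$ are active, and $x$ is an end of its component of $X$. By~(\ref{ends})
this component contains neither $u$ nor $v$. Switching it makes $a$ free for
$ux$ and keeps all the old free colors, contrary to the choice of $c$.

So $ux$ has at least $q$ free colors. Now let $b=c(ux)$, and choose a free
color $a$ such that $x$ is not linked for $\{a,b\}$. The edge $ux$ is an
$(a,b)$-path by itself, so $\{u,x\}$ is the vertex set of a component of $X$.
This contradicts~(\ref{ends}).
\end{proof}

Let $\sigma$ be the restriction to $G$ of a coloring given by
Lemma~\ref{kempe}. In the rest of the paper, free colors are always taken with
respect to $\sigma$.

\begin{lemma}\label{sigma}
\mbox{}
\begin{enumerate}
\item[$(a)$:] Every edge of $D$ has at least $220$ free colors, and $\sigma$
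distinguishes its ends.
\item[$(b)$:] If $u$ and $v$ are adjacent light vertices and $uv$ has at least
$220$ free colors, then $D$ covers $u$ or $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting the edges added parallel to $uv\in D$ removes the same $220$ colors
from $u$ and from $v$. This proves~(a). Suppose that (b) fails. Then no added
edge meets $u$ or $v$, so the free colors of $uv$ extend our coloring of $G_D$
to $G_{D\cup\{uv\}}$. This contradicts the maximality of $D$.
\end{proof}

\subsection{Third Step}
Let $T$ be the spanning subgraph of $U$ formed by the edges $uv$ such that $u$
and $v$ are light, $\deg_G(u)=\deg_G(v)$, and
$$|S_\sigma(u)\setminus S_\sigma(v)|=|S_\sigma(v)\setminus S_\sigma(u)|\le80.$$
Every edge of $T$ has at least $300-80=220$ free colors.

The degrees in $T$ are arbitrary. If the vertices selected their edges
uniformly, a vertex with many neighbors of small degree would be overloaded.
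We avoid this by a scaling of the kind familiar from doubly stochastic
matrices. Put $K=5000$.

\begin{lemma}\label{scale}
There are numbers $0<\lambda_u\le1$, $u\in V(G)$, such that for every $u$,
$$\sum_{v\in N_T(u)}\lambda_u\lambda_v\le K,$$
with equality whenever $\lambda_u<1$.
\end{lemma}
\begin{proof}
Consider the function
$\sum_{uv\in E(T)}\lambda_u\lambda_v-K\sum_u\ln\lambda_u$ on $(0,1]^{V(G)}$. It
tends to infinity when any coordinate tends to $0$, so it attains a minimum.
At a minimum, the partial derivative $\sum_{v\in N_T(u)}\lambda_v-K/\lambda_u$
is at most $0$, and it equals $0$ if $\lambda_u<1$.
\end{proof}

Let $T_0$ be the subgraph of $T$ induced by the vertices with $\lambda_u=1$.
By Lemma~\ref{scale}, its maximum degree is at most $K$. Choose a set $F_0$ of
edges, maximal under inclusion, such that
$D\subseteq F_0\subseteq D\cup E(T_0)$ and every vertex meets at most $4$ edges
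of $F_0$.

\begin{lemma}\label{select}
There is a set $R\subseteq E(T)$ such that the following hold for
$F=F_0\cup R$.
\begin{enumerate}
\item[$(a)$:] Every vertex meets at most $36$ edges of $R$, and hence at most
$40$ edges of $F$.
\item[$(b)$:] Let $uv\in E(T)$ with $\lambda_u<1$ and $\lambda_u\le\lambda_v$.
Then there are an edge $e\in F$ at $u$ and an edge $f\in E(G)\setminus F$ at
$v$ with $\sigma(e)=\sigma(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p(uv)=\lambda_u\lambda_v/K$ for $uv\in E(T)$, and $p(e)=0$ for the other
edges of $G$. Every vertex $u$ with $\lambda_u<1$ makes three trials. Each of
them selects one edge of $T$ at $u$, the edge $e$ being selected with
probability $p(e)$. All trials are independent. Let $R$ be the set of selected
edges. An edge can be selected by at most six trials, and
\begin{equation}\label{load}
\sum_{e\ni v}p(e)\le1\quad\mbox{for every vertex $v$.}
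\end{equation}

Fix an ordered pair $(u,v)$ as in~(b). Call an edge $e$ of $T$ at $u$ {\sf
exceptional} if $e=uv$, or $\sigma(e)\notin S_\sigma(v)$, or $\sigma(e)$ is the
color of an edge of $F_0$ at $v$. There are at most $1+80+4=85$ exceptional
edges. If $e$ is not exceptional, let $e^*$ be the edge of $G$ at $v$ with
color $\sigma(e)$. The map $e\mapsto e^*$ is injective and $e^*\notin F_0$.
Also $e^*$ does not meet $u$, because the only edge of color $\sigma(e)$ at $u$
is $e$, which does not meet $v$.

Each of our bad events names some distinct trials and specifies the outcome of
each. There are three types.
\begin{itemize}
\item Type I: two trials of one vertex select the same edge.
\item Type II: $37$ trials select edges with a common end.
\item Type III, for a pair $(u,v)$ as in~(b): the three trials of $u$ select
distinct edges $e_1,e_2,e_3$, and for each $e_i$ which is not exceptional a
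further trial selects $e_i^*$.
\end{itemize}
If no bad event occurs, then (a) clearly holds. Suppose that (b) fails for
$(u,v)$. The three edges $e_i$ selected by $u$ are distinct, and each of them
is exceptional or has $e_i^*\in R$. The edges $e_i^*$ are distinct and do not
meet $u$, so they were selected by distinct further trials. Hence an event of
Type~III occurs. It is therefore enough to avoid all bad events.

We use Remark~\ref{weights}. The weight of a bad event is the product of
$2p(e)$ over its outcomes $e$. Fix a trial $t$. The events of Type~I involving
$t$ have total weight at most $2\cdot4/K<0.002$, since $p(e)\le1/K$. For
Type~II, choose the outcome of $t$, one of its two ends, and then the other
$36$ trials with their outcomes. By~(\ref{load}) the total weight is at most
$$2\cdot2\cdot\frac{12^{36}}{36!}\le4\left(\frac{\rm e}{3}\right)^{36}<0.12.$$

For Type~III, fix $(u,v)$ and one trial of $u$. Sum over the outcome of this
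trial, and over the further trial if one is required. The resulting factor is
at most
\begin{equation}\label{factor}
\sum_{e\ {\rm exceptional}}2p(e)+\sum_{e\ {\rm not\ exceptional}}
2p(e)\cdot12\,p(e^*)\le\frac{2\lambda_u}{K}(85+12)=\frac{194\lambda_u}{K},
\end{equation}
where we used $p(e)\le\lambda_u/K$ and~(\ref{load}).

Consider first the events in which $t$ is one of the three trials of $u$. By
Lemma~\ref{scale}, $u$ has at most $K/\lambda_u^2$ neighbors $v$ in $T$ with
$\lambda_v\ge\lambda_u$. So these events have total weight at most
$$\frac{K}{\lambda_u^2}\left(\frac{194\lambda_u}{K}\right)^3
\le\frac{194^3}{K^2}<0.3.$$

Next consider the events in which $t$ is a further trial, with outcome
$f=e_i^*$. There are two choices for $v$ and three for $i$. Once $u$ is chosen,
the edge $e_i$ is determined by its color. Over the neighbors $u$ of $v$ in $T$
with $\lambda_u\le\lambda_v$ we have
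$\sum\lambda_u^3\le\sum\lambda_u\lambda_v\le K$. We sum over $f$ and
apply~(\ref{factor}) to the other two trials of $u$. The total weight of these
events is at most
$$2\cdot2\cdot3\cdot\frac{2}{K}\left(\frac{194}{K}\right)^2K
=\frac{24\cdot194^2}{K^2}<0.04.$$
The four bounds add up to less than $\frac12$, which proves the lemma.
\end{proof}

\subsection{Fourth Step}
Every edge of $F$ lies in $D$ or in $T$, and so has at least $220$ free colors.

\begin{lemma}\label{recolor}
There is a $k$-coloring $c$ of $G$ which agrees with $\sigma$ outside $F$,
gives every edge of $F$ one of its free colors, and distinguishes the ends of
every edge of $T_0$.
\end{lemma}
\begin{proof}
First recolor the edges of $F\setminus F_0$ one at a time with free colors,
keeping the coloring proper and keeping the ends of every edge of $D$
distinguished. By Lemma~\ref{sigma}~(a) both conditions hold at the start. When
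we recolor $xy$, the edges recolored earlier exclude at most $78$ free colors.
An edge $xx'\in D$ has $x'\neq y$, so it excludes at most one more color, and
the same holds at $y$. Hence a free color remains.

Every edge of $F_0$ now has at least $220-2\cdot36=148$ free colors that appear
on no adjacent edge. Fix $148$ of them. Give each edge of $F_0$ one of its
$148$ colors, uniformly and independently at random, and call the result $c$.
We regard these choices as trials.

For $uv\in E(T_0)$, let $Z_u$ be the set of edges of $F_0$ which meet $u$ but
not $v$. Let $Q_u$ be the set of colors that $c$ gives to the edges of $G$
which meet $u$ but not $v$. Define $Z_v$ and $Q_v$ symmetrically, and put
$s=\max\{|Z_u|,|Z_v|\}$. If $c$ is proper, then it distinguishes $u$ and $v$
exactly when $Q_u\neq Q_v$.

Suppose that $s=0$. By Lemma~\ref{sigma}~(b), $D$ covers $u$ or $v$. Since
$D\subseteq F_0$, this forces $uv\in D$. So $u$ and $v$ were distinguished
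before the random choices. These choices do not affect $Q_u$ or $Q_v$, and
therefore $Q_u\neq Q_v$. It is thus enough to avoid the following bad events.
\begin{itemize}
\item For adjacent edges $e,f\in F_0$, the event $A_{e,f}$ that $c(e)=c(f)$.
\item For $uv\in E(T_0)$ with $s\ge1$, the event $B_{uv}$ that $Q_u=Q_v$ and
$c$ is injective on each of $Z_u$ and $Z_v$.
\end{itemize}

The event $A_{e,f}$ has weight at most $4/148$. The event $B_{uv}$ is
determined by the at most $2s$ trials on $Z_u\cup Z_v$. Assume that $|Z_u|=s$,
and condition on the colors of $Z_v$. The colors allowed on $Z_u$ do not occur
on any edge at $u$ outside $F_0$. So the equation $Q_u=Q_v$ determines the set
of colors on $Z_u$, and $\Prob[B_{uv}]\le s!/148^s$. Thus $B_{uv}$ has weight
at most $s!\,(4/148)^s$. If $uv\in F_0$, then $1\le s\le3$, and this is at most
$4/148$. If $uv\notin F_0$, then $s=4$ by the maximality of $F_0$.

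A given trial is involved in at most $6$ events $A_{e,f}$, at most $6$ events
$B_{uv}$ with $uv\in F_0$, and at most $2K$ events $B_{uv}$ with
$uv\notin F_0$. Their total weight is at most
$$12\cdot\frac{4}{148}+2K\cdot24\left(\frac{4}{148}\right)^4
<0.33+0.13<\frac12,$$
and Remark~\ref{weights} gives the required coloring.
\end{proof}

We show that the coloring $c$ of Lemma~\ref{recolor} satisfies
Theorem~\ref{main}. Let $u$ and $v$ be adjacent light vertices. We may assume
that they have the same degree and that $\lambda_u\le\lambda_v$.

If $uv\notin E(T)$, then $S_\sigma(u)\setminus S_\sigma(v)$ has at least $81$
elements. In passing from $\sigma$ to $c$, the vertex $u$ loses at most $40$
colors and $v$ gains at most $40$. Hence $S_c(u)\neq S_c(v)$.

If $uv\in E(T)$ and $\lambda_u<1$, take $e$ and $f$ as in
Lemma~\ref{select}~(b). The edge $f$ keeps its color, so
$\sigma(e)\in S_c(v)$. The edge $e$ is recolored, and $\sigma(e)$ is not free
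for any edge at $u$, so $\sigma(e)\notin S_c(u)$.

In the remaining case $uv\in E(T_0)$, and $u$ and $v$ are distinguished by
Lemma~\ref{recolor}. This proves Theorem~\ref{main}.

\end{document}
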